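\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\psl}{{\mathfrak{psl}}}
\newcommand{\pgl}{{\mathfrak{pgl}}}
\newcommand{\tL}{\widetilde{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ev}{ev}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Semisimple Lie algebras that lift modulo $p^2$]{On semisimple modular Lie algebras that lift modulo $p^2$}
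\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which semisimple Lie algebras over an algebraically closed field of characteristic $p>3$ lift to the Witt vectors of a given length. In particular, no simple Lie algebra of Cartan or Melikyan type lifts modulo $p^2$, and a semisimple Lie algebra lifts to the full Witt ring exactly when it is the Lie algebra of an adjoint semisimple group. More generally, if a finite-dimensional Lie algebra lifts modulo $p^2$, then each of its non-abelian minimal ideals is a classical simple Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p>3$, and let $W_m=W_m(k)$ be its ring of Witt vectors of length $m$. Lie algebras over $k$ are assumed to be finite-dimensional. A \emph{lifting} of such an algebra $L$ to $W_m$ is a Lie algebra $\tL$ over $W_m$, free as a module, with $\tL/p\tL\simeq L$. We call $L$ \emph{semisimple} if it has no non-zero solvable ideal.

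Chevalley's integral forms give the \emph{classical} simple Lie algebras $[\fg,\fg]$, where $\fg$ is the Lie algebra of an adjoint simple group. There are many other semisimple Lie algebras over $k$. Some involve the simple algebras of Cartan and Melikyan type. Others have a minimal ideal of the form $S\otimes \cO_n$, where $S$ is simple, $n>0$ and
$$\cO_n=k[x_1,\ldots,x_n]/(x_1^p,\ldots,x_n^p).$$
Theorem \ref{ss} solves the lifting problem for all of them. For $m\geq 2$, a semisimple Lie algebra $L$ lifts to $W_m$ if and only if
$$[\fg,\fg]\subset L\subset \fg=\bigoplus_\nu \Lie G_\nu$$
for some adjoint simple groups $G_\nu$, and $L$ contains all the summands $\Lie G_\nu$ except possibly those of the form $\pgl_n$ with $p^m\mid n$.

\subsection{}
The main step does not require $L$ to be semisimple. By a theorem of Block \cite{bl}, a non-abelian minimal ideal of any Lie algebra $L$ over $k$ is isomorphic to $S\otimes\cO_n$ with $S$ simple and $n\geq 0$. Suppose that $L$ lifts to $W_2$. We show in Theorem \ref{nc} that $S$ is classical, and in Theorem \ref{cl} that $n=0$.

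In both proofs we take an operator whose $p^j$-th power vanishes modulo $p$ on some elements, and divide the $p^j$-th power of its lifting by $p$. The result satisfies an identity in characteristic $p$, which we show to be impossible. No cohomology group has to be computed. Theorem \ref{nc} relies on the classification of simple Lie algebras, recalled in \S\ref{class}.

\subsection{}
The lifting problem for Lie algebras was studied by Browder and Pakianathan \cite{bp}, with a view to uniform $p$-central $p$-groups. They defined the obstruction in $H^3(L,L)$ and found by computer that $\psl_3(\bF_3)$ does not lift to $\bZ/9\bZ$. They noted that they had no proof by hand, and singled out the algebras $\psl_p$ for further study. Theorem \ref{ss} covers $\psl_p$ for $p>3$, and Remark \ref{three} gives a short proof for $\psl_3$. We know of no earlier classification of the simple Lie algebras that lift modulo $p^2$.

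The sum in Lemma \ref{key} is a form of Gerstenhaber's squaring operation \cite{g}. Viviani used that operation to describe the infinitesimal deformations of restricted simple Lie algebras in equal characteristic (see \cite{v}). Commutators with $p$-th powers of liftings, which we need in \S\ref{comm}, were used by Kac and Radul \cite{kr} and by Stewart and Vologodsky \cite{sv} to study centers of associative algebras.

Our results concern unramified liftings and $p>3$. Remark \ref{sine} shows that neither restriction can be dropped.

\section{Main result. Non-classical case.}

\subsection{}
This section is devoted to the following statement.

\begin{Th}\label{nc}
Let $L$ be a Lie algebra over $k$ with an ideal isomorphic to $S\otimes\cO_n$, where $n\geq 0$ and $S$ is a non-classical simple Lie algebra. Then $L$ does not lift to $W_2$.
\end{Th}

The existence of a lifting enters only through the next lemma.

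\begin{lm}\label{key}
Suppose that $L$ lifts to $W_2$. Let $q>1$ be a power of $p$, let $D$ be an inner derivation of $L$, and let $u,v\in L$ satisfy
$$[u,v]=0,\qquad D^qu=D^qv=0.$$
Then
\begin{equation}\label{sq}
\sum_{j=1}^{q-1}\frac1p\binom qj\,[D^ju,D^{q-j}v]\ \in\ [L,u]+[L,v]+D^qL .
\end{equation}
\end{lm}

\begin{proof}
Lift $u,v$ to $\tilde u,\tilde v\in\tL$ and $D$ to an inner derivation $\tilde D$. There are $a,b,c\in\tL$ with $\tilde D^q\tilde u=pa$, $\tilde D^q\tilde v=pb$ and $[\tilde u,\tilde v]=pc$. The Leibniz rule gives
$$p\,\tilde D^qc=p[a,\tilde v]+p[\tilde u,b]+\sum_{j=1}^{q-1}\binom qj[\tilde D^j\tilde u,\tilde D^{q-j}\tilde v].$$
Since $\tL$ is free, multiplication by $p$ identifies $L$ with $p\tL$, and (\ref{sq}) follows.
\end{proof}

\subsection{}\label{class}
For a tuple $\underline n=(n_1,\ldots,n_d)$ of positive integers, let $\cO(d;\underline n)$ be the divided power algebra with basis $x_1^{(a_1)}\cdots x_d^{(a_d)}$, $0\leq a_i<p^{n_i}$. Let $\cW(d;\underline n)$ be the Lie algebra of vector fields $\sum f_i\partial_i$ with $f_i\in\cO(d;\underline n)$. Put
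$$t_i=x_i^{(p^{n_i}-1)},\qquad \varepsilon_i=\exp\big(x_i^{(p^{n_i})}\big),\qquad \eta=\sum_{i=1}^s(x_i\,dx_{i+s}-x_{i+s}\,dx_i),$$
where $s=\lfloor d/2\rfloor$. The element $\varepsilon_i$ lies in the completed divided power algebra. We have
\begin{equation}\label{top}
d\varepsilon_i=\varepsilon_it_i\,dx_i,\qquad t_ix_i^{(a)}=0\quad\text{for } 0<a<p^{n_i}.
\end{equation}

The classification theorem of Block, Wilson, Strade and Premet (see \cite{ps}) says that a non-classical simple Lie algebra over $k$ is of Cartan or Melikyan type. A Melikyan algebra has a $\bZ/3\bZ$-grading whose component of degree zero is $\cW(2;\underline n)$ (\cite{st}, \S 4.3). For the Cartan types we use the normal forms of Wilson and Skryabin (\cite{st}, Chapter 6). They show that a simple algebra of Cartan type is isomorphic, for some $d$ and some not necessarily ordered $\underline n$, to the last term of the derived series of one of the following algebras:
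\begin{enumerate}
\item[(W)] the algebra $\cW(d;\underline n)$;
\item[(K)] its subalgebra of fields that multiply the form $dx_d+\eta$ by a function, where $d=2s+1\geq 3$;
\item[(S)] its subalgebra of fields that annihilate a form
$$\omega=(1-c\,t_1\cdots t_d)\,dx_1\wedge\cdots\wedge dx_d\quad\text{or}\quad \omega=\varepsilon_l\,dx_1\wedge\cdots\wedge dx_d,$$
where $d\geq3$ and $c\in\{0,1\}$;
\item[(H)] its subalgebra of fields that annihilate a form
$$\omega=d\eta+\sum_{i<j}c_{ij}\,t_it_j\,dx_i\wedge dx_j\quad\text{or}\quad\omega=d(\varepsilon_l\eta),$$
where $d=2s$ and $c_{ij}\in k$.
\end{enumerate}
In (S) and (H) we say that $\omega$ is of the first or of the second kind, in the order listed.

The algebras $\cW(1;n)$ are called Zassenhaus algebras. They are simple. If $q=p^n$, then $\cW(1;n)$ has the basis
$$w_a=x^{(a)}\partial,\qquad 0\leq a<q.$$
We set $x^{(a)}=0$ and $w_a=0$ for $a<0$.

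\begin{pr}\label{summand}
Every non-classical simple Lie algebra $S$ over $k$ has a subalgebra $\fw$ which is isomorphic to a Zassenhaus algebra and is a direct summand of $S$ as a $\fw$-module.
\end{pr}

\begin{proof}
The Melikyan case follows from case (W) by the $\bZ/3\bZ$-grading. So let $S$ be the last term of the derived series of an algebra $X\subset\cW(d;\underline n)$ from the list.

We shall single out a variable $x=x_i$. Put $q=p^{n_i}$, and let $\fa\subset\cO(d;\underline n)$ be the ideal spanned by the monomials that involve some other variable. Thus $\cO(d;\underline n)/\fa=\cO(1;n_i)$. It is enough to find fields $u_0,\ldots,u_{q-1}\in X$ that span a subalgebra $\fw$ and satisfy
\begin{equation}\label{axis}
u_a(x)\equiv x^{(a)} \bmod \fa^2,\qquad u_a(x_j)\in\fa\quad\text{for } j\neq i.
\end{equation}
Indeed, define $\rho:\cW(d;\underline n)\to\cW(1;n_i)$ by $\rho(Y)=(Y(x)\bmod\fa)\,\partial$. By (\ref{axis}), the field $u_a$ preserves $\fa$ and induces $w_a$ on the quotient. Every field $Y$ maps $\fa^2$ into $\fa$. Hence
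$$[u_a,Y](x)\equiv x^{(a)}\partial_x(Y(x))-x^{(a-1)}Y(x) \bmod\fa,$$
that is, $\rho[u_a,Y]=[w_a,\rho(Y)]$. As $\rho(u_a)=w_a$, the map $\rho$ identifies $\fw$ with $\cW(1;n_i)$ and is a $\fw$-linear projection onto it. Since $\fw$ is perfect, it lies in $S$.

In case (W) take $u_a=x^{(a)}\partial_x$ for any variable $x$. For the other cases, note that if $E=\sum_{j\neq i}\lambda_jx_j\partial_j$ with $\lambda_j\in k$, then
$$[f\partial_x+f'E,\ g\partial_x+g'E]=(fg'-gf')\partial_x+(fg'-gf')'E$$
for $f,g\in\cO(1;n_i)$. So the fields
$$v_a=x^{(a)}\partial_x+x^{(a-1)}E$$
span a subalgebra and satisfy (\ref{axis}). Below $\iota$ denotes contraction and $\mathcal L$ the Lie derivative.

\emph{Case} (K). Take $x=x_d$ and $E=\frac12\sum_{j<d}x_j\partial_j$. Then $\mathcal L_{v_a}(dx+\eta)=x^{(a-1)}(dx+\eta)$, and we put $u_a=v_a$.

In cases (S) and (H) we choose a second variable $y$ and take $E=-y\partial_y$, so that
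\begin{equation}\label{ham}
\iota_{v_a}(dx\wedge dy)=d(x^{(a)}y).
\end{equation}

\emph{Case} (S), \emph{second kind.} Since $d\geq3$, we may take $x$ and $y$ different from $x_l$. The fields $u_a=v_a$ then annihilate $\omega$.

\emph{Case} (H), \emph{second kind.} Let $y=x_l$, and let $x$ be the variable paired with it in $\eta$. By (\ref{top}),
$$\omega=\varepsilon_l(t_l\,dy\wedge\eta+d\eta).$$
Both $\iota_{v_a}dy$ and $\iota_{v_a}\eta$ are multiples of $y$, and $yt_l=0$. Therefore
$$\iota_{v_a}\omega=\pm2\varepsilon_l\,d(x^{(a)}y)=\pm 2\,d(\varepsilon_lx^{(a)}y).$$
This form is closed, so the fields $u_a=v_a$ annihilate $\omega$.

\emph{Cases} (S) \emph{and} (H), \emph{first kind.} Take $x=x_1$, with $y=x_2$ in case (S) and $y=x_{1+s}$ in case (H). Write $\omega=\omega_0+\omega_1$, where $\omega_0$ is $dx_1\wedge\cdots\wedge dx_d$ or $d\eta$ respectively. The form $\omega$ is non-degenerate, so there are unique fields $u_a\in\cW(d;\underline n)$ with
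$$\iota_{u_a}\omega=\iota_{v_a}\omega_0 .$$
The right-hand side is closed by (\ref{ham}), so $u_a\in X$. For $a\geq1$, (\ref{top}) gives $\iota_{v_a}\omega_1=0$, and hence $u_a=v_a$. Each coefficient of $\omega_1$ is divisible by some $t_j$ with $j\ne1$, and $t_j=-x_jx_j^{(p^{n_j}-2)}\in\fa^2$. Thus $u_0-v_0$ has coefficients in $\fa^2$, and (\ref{axis}) holds for all $a$. Finally, for $a\geq1$,
$$\iota_{[u_a,u_0]}\omega=\mathcal L_{u_a}\iota_{u_0}\omega=\mathcal L_{v_a}\iota_{v_0}\omega_0=\iota_{[v_a,v_0]}\omega_0=-\iota_{u_{a-1}}\omega .$$
So $[u_0,u_a]=u_{a-1}$. The $v_a$ with $a\geq1$ span a subalgebra, and therefore so do all the $u_a$.
\end{proof}

\subsection{}
We now prove Theorem \ref{nc}. Let $I=S\otimes\cO_n$ be the given ideal, and let $\fw\subset S=S\otimes1$ be as in Proposition \ref{summand}, with its basis $w_0,\ldots,w_{q-1}$. Evaluation at the origin $I\to S$, followed by the projection $S\to\fw$, is a $\fw$-linear projection $\pi:I\to\fw$. Hence, for every $Y\in L$, the map
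$$\delta_Y:\fw\to\fw,\qquad \delta_Y(w)=\pi[Y,w],$$
is a derivation.

Suppose that $L$ lifts to $W_2$. Put $r=q/p$ and
$$D=\ad w_0,\qquad u=w_{r+1},\qquad v=w_{q-r}.$$
We have $Dw_a=w_{a-1}$, so $D^qu=D^qv=0$. Also $[u,v]=0$, because the coefficient of this field has degree $q$. Thus Lemma \ref{key} applies. The $j$-th bracket in (\ref{sq}) is $[w_{r+1-j},w_{j-r}]$, which vanishes unless $j=r$ or $j=r+1$. The sum is therefore $cw_0$, where
$$c=\frac1p\left(\binom q{r+1}-\binom qr\right)=\binom{q-1}{r-1}\cdot\frac{q-2r-1}{r+1}.$$
Modulo $p$, the first factor is $\pm1$. The second is $-1$ if $r>1$, and $-3/2$ if $r=1$. As $p>3$, we get $c\neq0$ in $k$. Applying $\pi$ to (\ref{sq}), we find derivations $\delta_1,\delta_2,\delta_3$ of $\fw$ with
\begin{equation}\label{imp}
w_0=\delta_1(w_{r+1})+\delta_2(w_{q-r})+D^{q-1}\delta_3(w_0).
\end{equation}

Every derivation of a Zassenhaus algebra is the commutator with an operator
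$$Z\in\fw+\sum_{j\geq1}k\,\partial^{p^j}$$
on the divided power algebra (\cite{st}, Theorem 7.1.2). Since $D^{q-1}[Z,w_0]=-[\partial^q,Z]=0$, the last term of (\ref{imp}) vanishes. Next, let $a$ be $r+1$ or $q-r$. It is positive and even, so $a\geq2$ and $a$ is not a power of $p$. Consequently the brackets $[w_b,w_a]$ and $[\partial^{p^j},w_a]=w_{a-p^j}$ all lie in the span of $w_1,\ldots,w_{q-1}$. The right-hand side of (\ref{imp}) then lies in that span, which does not contain $w_0$. This contradiction proves Theorem \ref{nc}.

\section{Main result. Classical case.}

\subsection{}\label{facts}
Let $G$ be an adjoint simple group over $k$, with Lie algebra $\fg$, and let $\ft$ be the Lie algebra of a maximal torus. We use the following standard facts, valid for $p>3$ (see \cite{se}, \cite{h}). The algebra $S=[\fg,\fg]$ is simple and $\Der S=\fg$. One has $S=\fg$ unless $G=PGL_n$ with $p\mid n$. In that case $S=\psl_n$ is the kernel of the trace $\pgl_n\to k$. The simple roots give an isomorphism $\ft\simeq k^{\operatorname{rk}G}$. The algebra $S$ is spanned by the root vectors $e_\alpha$ and the coroots, and the roots restrict to distinct non-zero functionals on $\ft\cap S$.

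\begin{Th}\label{cl}
Let $L$ be a Lie algebra over $k$ with a minimal ideal isomorphic to $S\otimes\cO_n$, where $n\geq1$ and $S$ is a classical simple Lie algebra. Then $L$ does not lift to $W_2$.
\end{Th}

We shall use a lifting to solve a system of differential equations in $\cO_n$. The following lemma says that this system has no solution.

\begin{lm}\label{nosol}
Let $n\geq1$, and let $\fd\subset\Der\cO_n$ be a Lie subalgebra that preserves no ideal of $\cO_n$ other than $0$ and $\cO_n$. Then there are no $g_1,\ldots,g_n\in\cO_n$ such that
\begin{equation}\label{system}
D(g_i)=x_i^{p-1}D(x_i)\qquad\text{for all } D\in\fd \text{ and all } i .
\end{equation}
\end{lm}

\begin{proof}
Let $\fm$ be the maximal ideal of $\cO_n$. For $D\in\Der\cO_n$, let $\ev(D)\in k^n$ be the vector of constant terms of the $D(x_i)$. As $\fd$ does not preserve $\fm$, we have $\ev(\fd)\neq0$.

By Jacobson's formula, the derivations $D^{p^j}$ with $D\in\fd$ and $j\geq0$ span a restricted subalgebra $\fe$. We recall why $\ev(\fe)=k^n$. The kernel $\fe_0$ of $\ev|_\fe$ is a restricted subalgebra, and it maps $\cO_n$ into $\fm$. If $u(\fe)$ is the restricted enveloping algebra, we get a linear map
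$$\cO_n\to\big(u(\fe)/\fe_0u(\fe)\big)^*,\qquad f\mapsto\big(z\mapsto (zf)(0)\big).$$
Its kernel is the largest $\fe$-stable subspace of $\fm$. This subspace is an ideal, so it is zero. The Poincar\'e--Birkhoff--Witt theorem now gives $p^n\leq p^{\dim\fe/\fe_0}$, as required.

For any derivation $D$ of a commutative ring of characteristic $p$, one has the classical identity
\begin{equation}\label{hoch}
x^{p-1}D^p(x)=D^{p-1}\big(x^{p-1}D(x)\big)+D(x)^p .
\end{equation}
To check it, expand $D^p(x^p)=pD^{p-1}(x^{p-1}Dx)$ by the Leibniz rule in $\bZ[x,Dx,D^2x,\ldots]$. Apart from $px^{p-1}D^px$ and $p!\,(Dx)^p$, the terms have coefficients divisible by $p$ and fall into free orbits under cyclic permutation of the $p$ factors. Division by $p$ gives (\ref{hoch}).

Suppose that the $g_i$ exist. For $D\in\Der\cO_n$ put $\theta_i(D)=x_i^{p-1}D(x_i)-D(g_i)$. The vector of constant terms of the $\theta_i(D)$ is $\mu(\ev D)$, where $\mu:k^n\to k^n$ is minus the Jacobian matrix of $(g_1,\ldots,g_n)$ at the origin. By (\ref{system}), $\mu$ kills the non-zero subspace $\ev(\fd)$.

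On the other hand, (\ref{hoch}) gives
$$\theta_i(D^p)=D^{p-1}\big(\theta_i(D)\big)+D(x_i)^p ,$$
and $p$-th powers in $\cO_n$ are constants. Let $D\in\fd$. By induction on $j\geq0$, each $\theta_i(D^{p^j})$ is a constant, and
$$\mu\big(\ev D^{p^{j+1}}\big)=F\big(\ev D^{p^j}\big),$$
where $F$ raises the coordinates to the $p$-th power. The vectors on the right span $k^n$, because $\ev(\fe)=k^n$. So $\mu$ is surjective but not injective, which is absurd.
\end{proof}

\subsection{}\label{eigen}
Let $\tL$ be a lifting of a Lie algebra $L$ to $W_m$, and let $\tilde h\in\tL$ lift $h\in L$. For $\lambda\in k$, let $\tL^\lambda$ be the kernel of a high power of $\ad\tilde h-\tilde\lambda$, where $\tilde\lambda\in W_m$ lifts $\lambda$. It does not depend on $\tilde\lambda$, since $p$ is nilpotent. The Chinese remainder theorem and the Leibniz rule give
$$\tL=\bigoplus_{\lambda\in k}\tL^\lambda,\qquad[\tL^\lambda,\tL^{\lambda'}]\subset\tL^{\lambda+\lambda'}.$$
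Each $\tL^\lambda$ is a free $W_m$-module whose reduction is the generalized eigenspace $L^\lambda$ of $\ad h$.

\subsection{}\label{comm}
We now prove Theorem \ref{cl}. Let $I=S\otimes\cO_n$ be the given minimal ideal. Its centroid is $\cO_n$, and derivations of $I$ normalize the centroid. So every $Y\in L$ defines a derivation $D_Y$ of $\cO_n$ by the following identity of operators on $I$:
\begin{equation}\label{centroid}
[\ad Y,f]=D_Y(f),\qquad f\in\cO_n .
\end{equation}
The map $Y\mapsto D_Y$ is a homomorphism of Lie algebras that vanishes on $I$. Let $\fd$ be its image. If an ideal $J\subset\cO_n$ is $\fd$-stable, then $S\otimes J$ is an ideal of $L$. By minimality of $I$, the algebra $\fd$ satisfies the hypothesis of Lemma \ref{nosol}.

Choose $h\in\ft\cap S$ on which the roots take distinct non-zero values, scaled so that $\alpha(h)=1$ for some root $\alpha$. We regard $h$ as the element $h\otimes1$ of $I$. Since $[h,L]\subset I$, we have
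$$L=L^0+I,\qquad L^0\cap I=(\ft\cap S)\otimes\cO_n,\qquad L^1=e_\alpha\otimes\cO_n .$$
We identify $L^1$ with $\cO_n$.

Suppose that $\tL$ is a lifting to $W_2$, decomposed as in \S\ref{eigen}. Then $\tL^1$ is a module over $\tL^0$. Fix $i$, lift $X=h\otimes x_i$ to $\tilde X\in\tL^0$, and let $A$ be the action of $\tilde X$ on $\tL^1$. Modulo $p$, it is multiplication by $x_i$. Hence
$$A^p=p\,\Gamma$$
for a well-defined linear operator $\Gamma$ on $\cO_n$.

Let $Y\in L^0$, lift it to $\tilde Y\in\tL^0$, and let $B$ be the action of $\tilde Y$ on $\tL^1$. Put $C_1=[B,A]$ and $C_{j+1}=[C_j,A]$. In any ring,
\begin{equation}\label{expand}
[B,A^p]=\sum_{j=1}^p\binom pj A^{p-j}C_j .
\end{equation}
The elements $[Y,X]$ and $X$ lie in the abelian algebra $L^0\cap I$. So $[[\tilde Y,\tilde X],\tilde X]\in p\tL^0$, and $C_2=pB'$, where $B'$ is the action of an element of $\tL^0$. By (\ref{centroid}), $[B',A]$ is a multiplication operator modulo $p$. Therefore $C_4=p[[B',A],A]=0$, and in particular $C_p=0$. The terms of (\ref{expand}) with $1<j<p$ vanish as well, since both $\binom pj$ and $C_j$ are divisible by $p$. We are left with $[B,A^p]=pA^{p-1}C_1$. Dividing by $p$, we obtain
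\begin{equation}\label{gamma}
[\ad Y,\Gamma]=x_i^{p-1}D_Y(x_i)\qquad\text{on } L^1=\cO_n .
\end{equation}

First take $Y=h\otimes f$ with $f\in\cO_n$. Then $\ad Y$ acts on $L^1$ as multiplication by $f$, and $D_Y=0$. By (\ref{gamma}), $\Gamma$ commutes with all multiplications, so it is multiplication by some $g_i\in\cO_n$. For a general $Y\in L^0$, (\ref{gamma}) now reads
$$D_Y(g_i)=x_i^{p-1}D_Y(x_i).$$
Every element of $\fd$ is $D_Y$ for some $Y\in L^0$, because $L=L^0+I$. This contradicts Lemma \ref{nosol} and proves Theorem \ref{cl}.

\medskip
Together with Block's theorem, Theorems \ref{nc} and \ref{cl} give the following.

\begin{cor}\label{minimal}
If a Lie algebra over $k$ lifts to $W_2$, then each of its non-abelian minimal ideals is a classical simple Lie algebra.
\end{cor}

\section{Applications}

We can now describe the semisimple Lie algebras that lift to each $W_m$.

\begin{Th}\label{ss}
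Let $m\geq2$. A semisimple Lie algebra $L$ over $k$ lifts to $W_m$ if and only if there are adjoint simple groups $G_\nu$ such that $L$ is isomorphic to a subalgebra of $\fg=\bigoplus_\nu\Lie G_\nu$ with the following properties:
\begin{enumerate}[(a)]
\item it contains $[\fg,\fg]$;
\item it contains $\Lie G_\nu$ whenever $G_\nu$ is not of the form $PGL_n$ with $p^m\mid n$.
\end{enumerate}
\end{Th}

\begin{proof}
Assume (a) and (b). Let $\tilde\fg$ be the Lie algebra of the split adjoint group over $W_m$ that lifts $\prod G_\nu$. For a factor $PGL_n$ with $p^m\mid n$, the trace is a well-defined surjective homomorphism $\pgl_n(W_m)\to W_m$. If there are $s$ such factors, the traces form a surjection $\tau:\tilde\fg\to W_m^s$ onto an abelian Lie algebra. The algebra $L$ is the preimage of a subspace $U\subset k^s$ under the reduction of $\tau$. Lift $U$ to a direct summand $\widetilde U\subset W_m^s$. Then $\tau^{-1}(\widetilde U)$ is a lifting of $L$.

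Conversely, let $\tL$ be a lifting of $L$. By Corollary \ref{minimal}, the sum of the minimal ideals of $L$ is a direct sum of classical simple algebras $S_\nu$. Its centralizer is an ideal that contains no minimal ideal, and so is zero. Thus $L$ embeds in $\bigoplus\Der S_\nu$, which gives (a) by \S\ref{facts}. For (b), it remains to consider a factor $PGL_n$ with $p\mid n$ and $n\neq0$ in $W_m$, and to show that $L$ contains its Lie algebra.

Let $\ft$ be the Lie algebra of a maximal torus of $\prod G_\nu$, and let $\alpha_1,\ldots,\alpha_{n-1}$ be the simple roots of our factor. Consider the characters
\begin{equation}\label{chars}
\begin{gathered}
\alpha_j-\alpha_i\ \ (i\neq j),\qquad \alpha_i+\alpha_j\ \ (|i-j|>1),\\
2\alpha_i+\alpha_j\ \ (|i-j|=1),\qquad\beta\pm\alpha_i,
\end{gathered}
\end{equation}
where $\beta$ is a root of another factor. We claim that none of them agrees on $\ft\cap[\fg,\fg]$ with a root or with zero. This is clear for $\beta\pm\alpha_i$, which is non-zero on two of the factors. The other characters are vectors in $\bZ^n$ of $\ell^1$-norm $4$. If the claim failed for one of them, then subtracting zero or a root of $PGL_n$ would give a non-zero vector of sum zero and norm at most $6$, with all entries congruent modulo $p$. A positive and a negative entry contribute at least $p\geq5$ to the norm. Since $n\geq5$, some other entry is zero. Then all entries are divisible by $p$ and the norm is at least $2p$, a contradiction.

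Choose $h\in\ft\cap[\fg,\fg]$ so general that the roots take distinct non-zero values on it, and no character (\ref{chars}) takes a value that is an eigenvalue of $\ad h$. Decompose $\tL$ as in \S\ref{eigen}. Then $\tL^0$ lifts $L\cap\ft$, and $\tL^{\alpha(h)}$ has rank one for each root $\alpha$. An element of $\tL^0$ acts on each of these rank one modules by a scalar. Recording the scalars for the $\ell$ simple roots of $\prod G_\nu$ gives a linear map
$$\varphi:\tL^0\to W_m^\ell .$$
Modulo $p$, it is the inclusion $L\cap\ft\subset\ft=k^\ell$. So the cokernel of $\varphi$ is free.

Lift the Chevalley generators of our factor to $e_i\in\tL^{\alpha_i(h)}$ and $f_i\in\tL^{-\alpha_i(h)}$. Put $h_i=[e_i,f_i]$, and define $a_{ij}\in W_m$ by $[h_i,e_j]=a_{ij}e_j$. After rescaling $f_i$, we may assume that $a_{ii}=2$. By the choice of $h$, every bracket whose weight appears in (\ref{chars}) vanishes in $\tL$. Therefore $e_i$ and $f_i$ commute with $e_j$ for $|i-j|>1$, and with the root spaces of the other factors. The same is then true of $h_i$. If $|i-j|=1$, we have $[f_i,e_j]=0$ and $[e_i,[e_i,e_j]]=0$, so
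\begin{equation}\label{cartan}
0=[f_i,[e_i,[e_i,e_j]]]=-(2+2a_{ij})[e_i,e_j].
\end{equation}
As $[e_i,e_j]$ is non-zero modulo $p$, we get $a_{ij}=-1$. Thus $(a_{ij})$ is the Cartan matrix of type $A_{n-1}$, and
$$\varphi\Big(\sum_{i=1}^{n-1}i\,h_i\Big)=n\varpi,$$
where $\varpi\in W_m^\ell$ is the basis vector indexed by $\alpha_{n-1}$.

The class of $\varpi$ in the free module $\operatorname{coker}\varphi$ is killed by $n\neq0$, so it is divisible by $p$. Hence $\varpi\bmod p$ belongs to $L$. It is the class of $\operatorname{diag}(0,\ldots,0,-1)$ in $\pgl_n$, and its trace is non-zero. Since $L$ contains $\psl_n$, it contains $\pgl_n$.
\end{proof}

\begin{cor}\label{simple}
Let $m\geq2$. A simple Lie algebra over $k$ lifts to $W_m$ if and only if it is classical and is not isomorphic to $\psl_n$ with $p\mid n$ and $p^m\nmid n$.
\end{cor}

\begin{cor}\label{witt}
A semisimple Lie algebra $L$ over $k$ lifts to $W(k)$ if and only if it is the Lie algebra of an adjoint semisimple group.
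\end{cor}

\begin{proof}
Chevalley's construction gives the liftings. For the converse, apply Theorem \ref{ss} with $m$ so large that $p^m>\dim L$.
\end{proof}

In particular, let $\Lambda$ be a Lie algebra over $\bZ$ or $\bZ_p$, free of finite rank, such that $\Lambda/p\Lambda$ is semisimple. The solvable radical commutes with Galois extensions of the ground field. So $\Lambda\otimes\overline{\bF}_p$ is semisimple, and it is the Lie algebra of an adjoint semisimple group.

\begin{rem}\label{three}
Formula (\ref{cartan}) also proves the result of \cite{bp} that $\psl_3(\bF_3)$ does not lift to $\bZ/9\bZ$. This algebra is graded by the root lattice. Given a lifting, lift a homogeneous basis. The components of non-zero degree of the bracket are divisible by $3$, so its component of degree zero again satisfies the Jacobi identity. We may therefore assume that the lifting is graded. Then (\ref{cartan}) applies, and $(a_{ij})$ is the Cartan matrix of type $A_2$. But $h_1$ and $h_2$ lie in the component of degree zero, which has rank one. So $3=\det(a_{ij})=0$ in $\bZ/9\bZ$, which is false.
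\end{rem}

\begin{rem}\label{sine}
The familiar sine algebra shows the limits of our results. Let $p$ be any odd prime and $\zeta$ a primitive $p$-th root of unity. On a basis $e_\alpha$, $0\neq\alpha\in\bF_p^2$, put
$$[e_\alpha,e_\beta]=\frac{\zeta^{\det(\alpha,\beta)}-\zeta^{-\det(\alpha,\beta)}}{\zeta-\zeta^{-1}}\,e_{\alpha+\beta}.$$
This is a rescaled commutator in a twisted group algebra of $\bF_p^2$, so it defines a Lie algebra over $\bZ_p[\zeta+\zeta^{-1}]$. Its reduction is Block's simple algebra of dimension $p^2-1$, with $[e_\alpha,e_\beta]=\det(\alpha,\beta)e_{\alpha+\beta}$, which is not classical. Thus a non-classical simple algebra can lift to a ramified ring. For $p=3$ the ring is $\bZ_3$, so Corollary \ref{minimal} fails in characteristic $3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bl} R. E. Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. 90 (1969), 433--459.

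\bibitem{bp} W. Browder, J. Pakianathan, \emph{Lifting Lie algebras over the residue field of a discrete valuation ring}, arXiv:math/9901145.

\bibitem{g} M. Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. 79 (1964), 59--103.

\bibitem{h} G. M. D. Hogeweij, \emph{Almost-classical Lie algebras. I, II}, Indag. Math. 44 (1982), 441--460.

\bibitem{kr} V. Kac, A. Radul, \emph{Poisson structure for restricted Lie algebras}, The Gelfand Mathematical Seminars, 1996--1999, Birkh\"auser, 2000.

\bibitem{ps} A. Premet, H. Strade, \emph{Classification of finite dimensional simple Lie algebras in prime characteristics}, Contemp. Math. 413 (2006), 185--214.

\bibitem{se} G. B. Seligman, \emph{Modular Lie algebras}, Springer, 1967.

\bibitem{sv} A. Stewart, V. Vologodsky, \emph{On the center of the ring of differential operators on a smooth variety over $\bZ/p^n\bZ$}, Compos. Math. 149 (2013).

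\bibitem{st} H. Strade, \emph{Simple Lie algebras over fields of positive characteristic. I. Structure theory}, de Gruyter, 2004.

\bibitem{v} F. Viviani, \emph{Simple finite group schemes and their infinitesimal deformations}, arXiv:0811.2668.

\end{thebibliography}

\end{document}
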